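\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{claim}[definition]{Claim}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\Coll}{\mathrm{Coll}}

\title[A short proof for highly connected subgraphs]{A short proof of a Ramsey theorem for highly connected monochromatic subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is highly connected if no set of vertices smaller than the graph disconnects it. We give short proofs of the following results of Hru\v{s}\'ak, Shelah and Zhang:
\begin{itemize}
\item if $\kappa$ carries a countably complete uniform ideal with a $\sigma$-closed dense family of positive sets, then $\kappa\to_{hc}(\kappa)^2_\omega$, by paths with at most three edges,
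\item relative to large cardinals, this relation can hold for all regular $\kappa\geq\aleph_2$ at once.
\end{itemize}
Both follow from one argument, which uses a single diagonalization and the pigeonhole principle on $\omega_1$. For the second result no ideal has to be constructed, and a strongly compact cardinal suffices.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a weakening of Ramsey's Theorem that can hold at small uncountable cardinals. Bergfalk, Hru\v{s}\'ak and Shelah \cite{BHS} call a graph \emph{highly connected} if it stays connected whenever fewer vertices than it has are deleted. They write
$$\kappa\to_{hc}(\kappa)^2_\theta$$
if every $c:[\kappa]^2\to\theta$ admits a color $i$ and a set $A\in[\kappa]^\kappa$ on which the edges of color $i$ form a highly connected graph. For infinite $\kappa$ it is known that this relation
\begin{itemize}
\item holds if $\theta$ is finite, by an ultrafilter argument \cite{BHS},
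\item fails if $\kappa\leq 2^\theta$ \cite{BHS}, and
\item fails for $\theta=\omega$ if $\square(\kappa)$ holds \cite{LH}.
\end{itemize}
It was asked in \cite{BHS} whether $\aleph_2\to_{hc}(\aleph_2)^2_\omega$ is consistent. Hru\v{s}\'ak, Shelah and Zhang \cite{HSZ} showed that it is, and they also bounded the lengths of the connecting paths.

\begin{definition}
We write $\kappa\to_{hc,<4}(\kappa)^2_\omega$ if every $c:[\kappa]^2\to\omega$ admits $i<\omega$ and $A\in[\kappa]^\kappa$ with the following property. For each $C\in[A]^{<\kappa}$, any two points of $A\setminus C$ are joined inside $A\setminus C$ by a path of color $i$ with at most three edges.
\end{definition}

Clearly this implies $\kappa\to_{hc}(\kappa)^2_\omega$. We reprove the main theorem of \cite{HSZ} and the consistency result drawn from it.

\begin{theorem}[{\cite[Theorem 5.1]{HSZ}}]\label{theorem: ideal}
Let $I$ be a countably complete uniform ideal on a regular cardinal $\kappa$. If $I^+$ has a $\sigma$-closed dense subset $H$, then $\kappa\to_{hc,<4}(\kappa)^2_\omega$.
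\end{theorem}

\begin{theorem}\label{theorem: collapse}
Let $G\subseteq\Coll(\omega_1,<\mu)$ be generic over $V$.
\begin{enumerate}
\item If $\mu$ is measurable, then $\aleph_2\to_{hc,<4}(\aleph_2)^2_\omega$ in $V[G]$.
\item If $\mu$ is strongly compact, then in $V[G]$ every regular $\kappa\geq\aleph_2$ satisfies $\kappa\to_{hc,<4}(\kappa)^2_\omega$.
\end{enumerate}
\end{theorem}

Theorem \ref{theorem: collapse} is proved in \cite[Section 6]{HSZ}, with $\mu$ supercompact in (2).

The argument of \cite{HSZ} uses one diagonalization to find a so-called frequent pair of positive sets, and another to find a color in which such pairs occur densely. A third recursion builds a chain of sets, which are then pruned. For Theorem \ref{theorem: collapse}, the ideal of Galvin, Jech and Magidor \cite{GJM} and Laver is constructed, and a $\sigma$-closed dense set for it is found with the help of a theorem of Solovay.

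From \cite{HSZ} we keep the first diagonalization (Claim \ref{claim: pair} below), the idea of a chain, and the shape of the final path. The simplifications are these.
\begin{itemize}
\item The second diagonalization is dropped. We build the chain without regard to colors, continue it for $\omega_1$ steps, and take a color that repeats. This is the familiar device from the Erd\H{o}s--Rado theorem, which is also used in the forcing argument of \cite{BHS}.
\item The pruning is dropped. The highly connected set is given by the single formula \eqref{eq: A}.
\item The construction of the ideal is dropped. We work with filters indexed by a $\sigma$-closed poset, and these can be read off directly from an ideal or from a lifted embedding. That a generic embedding with critical point $\kappa$ can replace the ideal was observed in \cite[Remark 7.1]{HSZ}.
\end{itemize}

The closest later work is by Li \cite{Li}. For $\kappa$-complete ideals he obtains paths with two edges \cite[Theorem 4.1]{Li}, starting from the chain of \cite{HSZ} and its original construction. By a different argument he obtains paths with four edges at $\aleph_2$ from a weakly compact cardinal. Sets like our $\Gamma_i(q)$ occur in that argument too.

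We close the introduction with our conventions. Filters and ideals are proper. An ideal on $\kappa$ is \emph{uniform} if it contains $[\kappa]^{<\kappa}$, and a filter is uniform if its dual ideal is. A set $X\subseteq\kappa$ is \emph{$F$-positive} if $\kappa\setminus X\notin F$. A nonempty preorder is \emph{$\sigma$-closed} if every decreasing $\omega$-sequence, and hence every decreasing sequence of countable length, has a lower bound.

The note is organized as follows:
\begin{enumerate}
\item Section \ref{section: filters} contains the combinatorial argument and the proof of Theorem \ref{theorem: ideal},
\item Section \ref{section: collapse} contains the proof of Theorem \ref{theorem: collapse},
\item Section \ref{section: question} records a question.
\end{enumerate}

\section{$\sigma$-closed families of filters and highly connected subgraphs}\label{section: filters}

We prove Theorem \ref{theorem: ideal} in the following form.

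\begin{theorem}\label{theorem: filters}
Let $Q$ be $\sigma$-closed, and for each $q\in Q$ let $F_q$ be a countably complete uniform filter on an infinite cardinal $\kappa$. Suppose that for all $q\in Q$,
\begin{enumerate}
\item[(a)] $F_q\subseteq F_r$ whenever $r\leq q$, and
\item[(b)] every $F_q$-positive set belongs to $F_r$ for some $r\leq q$.
\end{enumerate}
Then $\kappa\to_{hc,<4}(\kappa)^2_\omega$.
\end{theorem}

Theorem \ref{theorem: ideal} is the case $Q=H$ and $F_q=\{X\subseteq\kappa: q\setminus X\in I\}$. Indeed, (a) is clear, and if $X$ is $F_q$-positive then $q\cap X\in I^+$, so any $r\in H$ below $q\cap X$ witnesses (b). It does not matter whether $H$ is ordered by inclusion or by inclusion modulo $I$.

\begin{proof}[Proof of Theorem \ref{theorem: filters}]
Fix $c:[\kappa]^2\to\omega$, and put
\begin{align*}
N_i(\alpha)&=\{\beta\in\kappa\setminus\{\alpha\}: c(\alpha,\beta)=i\},\\
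\Gamma_i(q)&=\{\alpha\in\kappa: N_i(\alpha)\in F_r\text{ for some }r\leq q\}.
\end{align*}
Note that $\Gamma_i(r)\subseteq\Gamma_i(q)$ when $r\leq q$. For any $\alpha$ and $q$, some $N_i(\alpha)$ is $F_q$-positive by countable completeness. So (b) gives $\bigcup_{i<\omega}\Gamma_i(q)=\kappa$ for every $q$.

\begin{claim}\label{claim: pair}
For every $b\in Q$ there are $p,q\leq b$ and $i<\omega$ such that $\Gamma_i(r)\in F_p$ for all $r\leq q$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose not, and let $p_0=q_0=b$. Given $p_i,q_i\leq b$, choose $q_{i+1}\leq q_i$ with $\Gamma_i(q_{i+1})\notin F_{p_i}$. By (b), choose $p_{i+1}\leq p_i$ with $\kappa\setminus\Gamma_i(q_{i+1})\in F_{p_{i+1}}$. Let $p$ and $q$ be lower bounds of the two sequences. Then $F_p$ contains $\kappa\setminus\Gamma_i(q)$ for every $i<\omega$. These sets have empty intersection, a contradiction.
\end{proof}

By recursion on $\xi<\omega_1$, apply the claim to a lower bound of $\langle q_\eta:\eta<\xi\rangle$ to get $p_\xi$, $q_\xi$ and $i_\xi$. Some color $i$ occurs at infinitely many stages $\xi_0<\xi_1<\cdots$. Write $a_n=p_{\xi_n}$, $N=N_i$ and $\Gamma=\Gamma_i$. For $n<m$ we have $a_m\leq q_{\xi_n}$, so
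\begin{equation}\label{eq: chain}
\Gamma(q)\in F_{a_n}\quad\text{whenever } n<m \text{ and } q\leq a_m.
\end{equation}
We show that the color $i$ and the set
\begin{equation}\label{eq: A}
A=\{\alpha\in\kappa: \alpha\in\Gamma(a_n)\text{ for at least two values of }n\}
\end{equation}
are as required. Since $A\supseteq\Gamma(a_{n+1})\cap\Gamma(a_{n+2})$, we have $A\in F_{a_n}$ for every $n$ by \eqref{eq: chain}. In particular $|A|=\kappa$.

Let $C\in[A]^{<\kappa}$ and let $\alpha,\beta\in A\setminus C$ be distinct. By uniformity, $B=A\setminus(C\cup\{\alpha,\beta\})$ also belongs to every $F_{a_n}$. By \eqref{eq: A} there are $n\neq m$ with $\alpha\in\Gamma(a_n)$ and $\beta\in\Gamma(a_m)$, and by symmetry we may assume $n<m$. Take $p\leq a_n$ with $N(\alpha)\in F_p$ and $q\leq a_m$ with $N(\beta)\in F_q$. By (a) and \eqref{eq: chain} we can pick
$$\gamma\in B\cap N(\alpha)\cap\Gamma(q),$$
as this set is in $F_p$. Take $r\leq q$ with $N(\gamma)\in F_r$. By (a) we can pick
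$$\delta\in B\cap N(\gamma)\cap N(\beta),$$
as this set is in $F_r$. Then $\alpha,\gamma,\delta,\beta$ is a path of color $i$ in $A\setminus C$.
\end{proof}

\section{The consistency of $\kappa\to_{hc}(\kappa)^2_\omega$ for all regular $\kappa\geq\aleph_2$}\label{section: collapse}

We use two standard facts (see \cite{Cummings}).
\begin{itemize}
\item For inaccessible $\mu$, the poset $P=\Coll(\omega_1,<\mu)$ is contained in $V_\mu$, is $\sigma$-closed, and forces $\mu=\aleph_2$.
\item Let $j:V\to M$ be elementary, let $G$ be $P$-generic over $V$, and let $G'\supseteq j[G]$ be $j(P)$-generic over $M$. Then $j^+(\tau^G)=j(\tau)^{G'}$ defines an elementary embedding $j^+:V[G]\to M[G']$ extending $j$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{theorem: collapse}]
Let $\kappa\geq\mu$ be regular in $V[G]$, with $\kappa=\mu$ in case (1). In $V$ there is a $\mu$-complete uniform ultrafilter $U$ on $\kappa$. In case (2) it is obtained by extending the filter of co-bounded sets. Let $j:V\to M$ be the ultrapower by $U$, and let $\rho=[\mathrm{id}]_U$. Then $j$ is the identity on $V_\mu$, the model $M$ is closed under $\omega$-sequences, and $j(\alpha)<\rho<j(\kappa)$ for all $\alpha<\kappa$.

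It follows that $j(P)=P\times Q$, where $Q=\Coll(\omega_1,[\mu,j(\mu)))^V$. As $P$ adds no $\omega$-sequences of elements of $V$, the poset $Q$ is still $\sigma$-closed in $V[G]$. Whenever $K\subseteq Q$ is generic over $V[G]$, the embedding $j$ lifts to $j^+:V[G]\to M[G\times K]$. In $V[G]$, define
$$F_q=\{X\subseteq\kappa: q\Vdash_Q\rho\in j^+(X)\}\qquad(q\in Q).$$
Each $F_q$ is a filter. It is countably complete because $j^+$ commutes with countable intersections. It is uniform because every set of size less than $\kappa$ is contained in some $\alpha<\kappa$, and $\rho\notin j(\alpha)$. Condition (a) is clear. If $X$ is $F_q$-positive, then $q$ does not force $\rho\notin j^+(X)$, so some $r\leq q$ forces $\rho\in j^+(X)$. This is (b). Now apply Theorem \ref{theorem: filters} in $V[G]$.
\end{proof}

\section{An open question}\label{section: question}

The proof of Claim \ref{claim: pair} builds two decreasing sequences at once, and each depends on the other. We do not know whether distributivity of a single copy of the quotient is enough.

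\begin{question}
Let $I$ be a countably complete uniform ideal on a regular cardinal $\kappa$ such that forcing with $\mathcal P(\kappa)/I$ adds no $\omega$-sequences of ordinals. Must $\kappa\to_{hc}(\kappa)^2_\omega$ hold?
\end{question}

\begin{thebibliography}{9}

\bibitem{BHS}
J. Bergfalk, M. Hru\v{s}\'ak, and S. Shelah, \emph{Ramsey theory for highly connected monochromatic subgraphs}, Acta Math. Hungar. \textbf{163} (2021), 309--322.

\bibitem{Cummings}
J. Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, pp.~775--883.

\bibitem{GJM}
F. Galvin, T. Jech, and M. Magidor, \emph{An ideal game}, J. Symbolic Logic \textbf{43} (1978), 284--292.

\bibitem{HSZ}
M. Hru\v{s}\'ak, S. Shelah, and J. Zhang, \emph{More Ramsey theory for highly connected monochromatic subgraphs}, Canad. J. Math. \textbf{76} (2024), 2136--2150; arXiv:2305.00882.

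\bibitem{LH}
C. Lambie-Hanson, \emph{A note on highly connected and well-connected Ramsey theory}, Fund. Math. \textbf{260} (2023), 181--197.

\bibitem{Li}
X. Li, \emph{Stationary common-neighborhood properties and partition hypotheses}, preprint, 2026, arXiv:2609.25092.

\end{thebibliography}

\end{document}
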